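\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\gener}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hitting probabilities and potential kernels: a short proof]{Probabilities of hitting a ball and potential kernels of unimodal L\'evy processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the upper and lower bounds, due to Grzywny and Kwa\'snicki, for the probability of hitting a ball and for the potential kernel of an arbitrary isotropic unimodal L\'evy process in $\R^d$, $d \ge 3$. The original argument rests on the construction of a superharmonic function. Here the potential kernel is estimated directly, by applying the generator to one fixed bump function.

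We also show that the lower bound for the hitting probability, originally stated in every dimension, fails in dimensions one and two, and we find the missing factor.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:i}

The purpose of this note is to simplify the proof of the principal estimates of Grzywny and Kwa\'snicki, Theorems~1.1 and~1.2 in~\cite{GK}. These describe the probability of hitting a ball and the potential kernel of an isotropic unimodal L\'evy process, with no regularity assumptions and with constants that depend only on the dimension.

In what follows, $X_t$ is a non-constant isotropic unimodal L\'evy process in $\R^d$ with Gaussian coefficient $\sigma^2$ and L\'evy density $\nu$. Compound Poisson processes are allowed. We write $B_r = B(0, r)$, and we use the functions of Pruitt~\cite{P},
\begin{equation*}
 K(r) = \frac{\sigma^2 d}{r^2} + \int_{B_r} \frac{|z|^2}{r^2} \, \nu(z) dz , \qquad L(r) = \int_{\R^d \setminus B_r} \nu(z) dz , \qquad h(r) = K(r) + L(r) .
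\end{equation*}
Low dimensions will involve the function
\begin{equation*}
 \omega_d(q) = \int_0^q \min(1, t^{-d/2}) dt .
\end{equation*}
For $q \ge 1$ we have $\omega_1(q) = 2 \sqrt{q} - 1$ and $\omega_2(q) = 1 + \log q$, while $\omega_d \le 3$ when $d \ge 3$. The remaining notation is explained in Section~\ref{sec:pre}.

The following two theorems come from~\cite{GK}, except for the last sentence of the first one. For their predecessors, see Lemma~2.5 in~\cite{MV}, Theorem~3 in~\cite{G} and Theorem~5.8 in~\cite{GRT}.

\begin{thm}\label{thm:ret}
Let $X_t$ be an isotropic unimodal L\'evy process in $\R^d$, let $r > 0$, and let $T_r = \inf\{t > 0 : |X_t| \le r\}$. If $d \ge 3$, then
\begin{align}
 \pr^x(T_r < \infty) & \le c(d) \, \frac{r^d h(r) K(|x|)}{|x|^d h(|x|)^2} && \text{for $|x| \ge 2 r$,} \label{eq:ret:u} \\
 \pr^x(T_r < \infty) & \ge \frac{1}{c(d)} \, \frac{r^d h(r) \nu(x)}{h(|x|)^2} && \text{for $|x| \ge r$.} \label{eq:ret:l}
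\end{align}
If $d \le 2$, then~\eqref{eq:ret:l} holds with the right-hand side divided by $\omega_d(h(r) / h(|x|))$.
\end{thm}

\begin{thm}\label{thm:pot}
Let $U$ be the potential kernel of an isotropic unimodal L\'evy process in $\R^d$, and let $x \ne 0$. Then
\begin{align}
 U(x) & \le c(d) \, \frac{K(|x|)}{|x|^d h(|x|)^2} && \text{if $d \ge 3$,} \label{eq:pot:u} \\
 U(x) & \ge \frac{1}{c(d)} \, \frac{\nu(x)}{h(|x|)^2} && \text{if $d \ge 1$.} \label{eq:pot:l}
\end{align}
\end{thm}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item In the arXiv version of~\cite{GK}, inequality~\eqref{eq:ret:l} is asserted for every $d \ge 1$, but its proof uses an estimate of $U(B_r)$ that requires $d \ge 3$. Example~\ref{ex:low} shows that~\eqref{eq:ret:l} is false for $d = 1$ and for $d = 2$, even for transient processes, and that the factor $\omega_d$ has the correct order. Every other assertion of Theorems~1.1 and~1.2 in~\cite{GK} is proved here as stated there.
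\item The upper bounds in~\cite{GK} depend on Lemma~3.1 there. Its seven-step proof combines a bump function with a truncated and mollified Newtonian kernel, and tunes two parameters so that the sum is superharmonic in the whole space. One then passes from hitting probabilities to $U$ and back. The lower bounds go through the Green function and the Poisson kernel of a ball. None of these objects is needed below.
\item The difficulty in~\eqref{eq:pot:u} is to gain the factor $K / h$ over the bound $U(r) \le c(d) / (r^d h(r))$ of~\cite{G}. Let $f$ be a bump function at scale $r$ with $f(0) = 0$, and let $\gener$ be the generator. Then $\gener f$ contains the term $-L(r) f$, and the integral of $\gener f$ with respect to $U$ is non-negative. Hence the integral of $L(r) f$ is dominated by those of the remaining terms, and these carry the factor $K(r)$.
\item Bump functions are used to estimate transition densities in Theorem~5.4 in~\cite{GRT} and Section~2 in~\cite{GK}, where the term $-L(r) f$ is discarded. A splitting of the operator that retains it is known in the study of non-local operators of small order, see~\cite{FJ,FJW}. Our auxiliary radius $R$ plays the role of the one in Lemma~3.1 in~\cite{GK}, and the passage from $U$ to hitting probabilities is the standard argument also used in~\cite{GK}.
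\item The recent preprint~\cite{U} studies heat kernels, potential kernels and exit times for the same class of processes. We have not had access to its full text, and we make no comparison with its proofs.
\end{enumerate}
\end{remark}

The note is organised as follows. Section~\ref{sec:pre} fixes the notation and contains two known estimates of the distribution of $X_t$, with complete proofs. Both theorems are proved in Section~\ref{sec:general}, where the new step is the proof of~\eqref{eq:pot:u}. The counterexample in low dimensions is given in Section~\ref{sec:ex}.

\section{Preliminary results}\label{sec:pre}

The symbol $c(d)$ stands for a positive constant that depends only on $d$ and may change from one occurrence to the next. The Lebesgue measure of a Borel set $E$ is denoted by $|E|$.

\subsection{Isotropic unimodal L\'evy processes}

A measure on $\R^d$ is \emph{isotropic unimodal} if, apart from a possible atom at the origin, it has a radial density with a non-increasing profile. The measure, its density and the profile share one symbol. Let $P_t$ be the law of $X_t$ under $\pr^0$. The process is called isotropic unimodal if every $P_t$ is. By a theorem of Watanabe~\cite{W}, this holds if and only if $\ex^0 e^{i \xi \cdot X_t} = e^{-t \Psi(\xi)}$, where
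\begin{equation*}
 \Psi(\xi) = \sigma^2 |\xi|^2 + \int_{\R^d} (1 - \cos(\xi \cdot z)) \nu(z) dz
\end{equation*}
and the L\'evy density $\nu$ is radial with a non-increasing profile.

We let $U_s = \int_0^s P_t \, dt$ and $U = \int_0^\infty P_t \, dt$. The measure $U$ is isotropic unimodal (possibly infinite), and we take its profile to be left-continuous. Thus $U(r)$ is the essential infimum of the density over $B_r$, and in particular $U(r) |B_r| \le U(B_r)$.

For a smooth, compactly supported $f$, the generator of $X_t$ is given by
\begin{equation}\label{eq:gen}
 \gener f(x) = \sigma^2 \Delta f(x) + \int_{\R^d} \bigl(f(x + z) - f(x) - z \cdot \nabla f(x) \ind_{B_1}(z)\bigr) \nu(z) dz ,
\end{equation}
see Theorem~31.5 in~\cite{S}, and for every $s \in (0, \infty)$ we have
\begin{equation}\label{eq:dynkin}
 \int_{\R^d} \gener f \, dU_s = \ex^0 f(X_s) - f(0) .
\end{equation}

\subsection{Basic properties of $K(r)$ and $h(r)$}

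Since
\begin{equation*}
 h(r) = \frac{\sigma^2 d}{r^2} + \int_{\R^d} \min\left(1, \frac{|z|^2}{r^2}\right) \nu(z) dz ,
\end{equation*}
the function $h$ is positive, continuous and non-increasing, and it tends to zero at infinity. Both $r^2 h(r)$ and $r^2 K(r)$ are non-decreasing. Monotonicity of $\nu$ gives
\begin{equation}\label{eq:nuK}
 r^d \nu(r) \le c(d) K(r) .
\end{equation}
Finally, passing from $X_t$ to $X_t / r$ replaces $K(s)$, $h(s)$ and $U(s)$ by $K(r s)$, $h(r s)$ and $r^d U(r s)$. We refer to this as \emph{scaling}.

\subsection{Known estimates}

The first lemma is proved by the Fourier method of Lemma~6 and Proposition~2 in~\cite{G}.

\begin{lem}\label{lem:upper}
For all $r, t > 0$ we have $P_t(B_r) \le c(d) (t h(r))^{-d/2}$.
\end{lem}

\begin{proof}
By scaling, we may take $r = 1$. The mean value of $1 - \cos(\xi \cdot z)$ over $z \in B_1$ is a continuous function of $\xi$, positive for $\xi \ne 0$. It is comparable with $|\xi|^2$ near zero and tends to $1$ at infinity, so it is at least $\min(1, |\xi|^2) / c(d)$. Hence, for $s > 0$,
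\begin{equation*}
 \int_{B_s} (1 - \cos(\xi \cdot z)) dz \ge \frac{|B_s| \min(1, s^2 |\xi|^2)}{c(d)} \ge \frac{\min(1, |\xi|^2)}{c(d)} \int_{B_s} \min(1, |z|^2) dz .
\end{equation*}
The level sets $\{\nu > u\}$ are balls centred at the origin. Integrating over $u > 0$ and adding the Gaussian term, we get $\Psi(\xi) \ge h(1) \min(1, |\xi|^2) / c(d)$. Therefore,
\begin{equation}\label{eq:fourier}
 e^{-1/2} P_t(B_1) \le \ex^0 e^{-|X_t|^2 / 2} = (2 \pi)^{-d/2} \int_{\R^d} e^{-t \Psi(\xi)} e^{-|\xi|^2 / 2} d\xi \le c(d) (t h(1))^{-d/2} ,
\end{equation}
where the last bound follows by treating $|\xi| < 1$ and $|\xi| \ge 1$ separately.
\end{proof}

The second lemma follows by the usual removal of large jumps. Compare~\cite{P} and Proposition~5.3 in~\cite{GRT}.

\begin{lem}\label{lem:lower}
If $0 < t \le 1 / (4 h(r))$ and $E \subseteq B_r$, then
\begin{equation*}
 P_t(B_r) \ge \frac{1}{c(d)} \qquad \text{and} \qquad P_t(E) \ge \frac{t \nu(r) |E|}{c(d)} \, .
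\end{equation*}
\end{lem}

\begin{proof}
The function $\mu = \min(\nu, \nu(r))$ has integral $\lambda = L(r) + \nu(r) |B_r|$, and $\lambda t \le c(d)$ by~\eqref{eq:nuK}. Write $X_t$ as the sum of a compound Poisson process with L\'evy density $\mu$ and an independent isotropic L\'evy process $Y_t$ with Gaussian coefficient $\sigma^2$ and L\'evy density $\nu - \mu$. Let $Q_t$ be the law of $Y_t$. Keeping only the cases of no jump and of one jump of the first process, we obtain
\begin{equation*}
 P_t \ge e^{-\lambda t} (Q_t + t \, \mu * Q_t) .
\end{equation*}
Since $\nu - \mu$ vanishes outside $B_r$, we have $\ex^0 |Y_t|^2 \le 2 t r^2 K(r) \le r^2 / 2$. By Chebyshev's inequality, $Q_t(B_r) \ge 1/2$, and the first bound follows.

If $x, y \in B_r$ form an angle at most $\pi / 3$, then $|x - y| \le \max(|x|, |y|) < r$. As $Q_t$ is isotropic, for $x \in B_r$ we thus have
\begin{equation*}
 \mu * Q_t(x) \ge \nu(r) Q_t(B(x, r)) \ge \nu(r) Q_t(B_r) / c(d) ,
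\end{equation*}
which gives the second bound.
\end{proof}

We now integrate these estimates in $t$. Lemma~\ref{lem:upper} and the inequality $P_t(B_r) \le 1$ yield
\begin{equation}\label{eq:ball:u}
 U_s(B_r) \le c(d) \, \frac{\omega_d(s h(r))}{h(r)} \, , \qquad \text{and so} \qquad U(B_r) \le \frac{c(d)}{h(r)} \quad \text{if $d \ge 3$.}
\end{equation}
Lemma~\ref{lem:lower} yields, in every dimension,
\begin{equation}\label{eq:ball:l}
 U(B_r) \ge \frac{1}{c(d) h(r)} \, , \qquad U_s(E) \ge \frac{\nu(r) |E|}{c(d) h(r)^2} \quad \text{if $E \subseteq B_r$ and $s = \frac{1}{4 h(r)}$} \, .
\end{equation}

\section{General estimates}\label{sec:general}

\subsection{Potential kernel}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:pot}]
By scaling, it is enough to show that $U(1) \le c(d) K(1) / h(1)^2$. Fix a smooth function $f \ge 0$, depending only on $d$, which is supported in $B_1 \setminus \{0\}$ and has integral $1$. Let
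\begin{equation*}
 g(x) = \int_{\R^d \setminus B_1} f(x + z) \nu(z) dz , \qquad \text{so that} \qquad 0 \le g \le \nu(1) , \quad \int_{\R^d} g(x) dx = L(1) .
\end{equation*}
The jumps $|z| \ge 1$ contribute $g - L(1) f$ to~\eqref{eq:gen}. The rest of $\gener f$ vanishes outside $B_2$, and by Taylor's formula it is at most $c(d) K(1)$. The function $K(1) f$ has the same two properties. Consequently,
\begin{equation*}
 h(1) f + \gener f \le c(d) K(1) \ind_{B_2} + g .
\end{equation*}
We integrate this with respect to $U_s$. Since $f \ge 0$ and $f(0) = 0$, the integral of $\gener f$ is non-negative by~\eqref{eq:dynkin}, and it can be dropped. Letting $s \to \infty$ and using monotonicity of $U$, we get
\begin{equation}\label{eq:key}
 h(1) U(1) \le h(1) \int_{\R^d} f \, dU \le c(d) K(1) U(B_2) + \int_{\R^d} g \, dU .
\end{equation}

Choose $R > 1$ so that $h(R) = h(1) / 2$. By~\eqref{eq:nuK},
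\begin{equation*}
 h(1) \le K(1) + \nu(1) |B_R| + L(R) \le c(d) K(1) |B_R| + h(1) / 2 ,
\end{equation*}
and so $h(1) / |B_R| \le c(d) K(1)$. Estimating $g$ by $\nu(1)$ inside $B_R$, and the density of $U$ by $U(R)$ outside, we find that
\begin{equation*}
 \int_{\R^d} g \, dU \le \nu(1) U(B_R) + L(1) U(R) \le \left(\nu(1) + \frac{h(1)}{|B_R|}\right) U(B_R) \le c(d) K(1) U(B_R) .
\end{equation*}
By~\eqref{eq:ball:u}, both $U(B_2)$ and $U(B_R)$ are at most $c(d) / h(1)$. Thus~\eqref{eq:key} gives $h(1) U(1) \le c(d) K(1) / h(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:pot}]
Let $r = |x|$. By the second part of~\eqref{eq:ball:l}, the density of $U$ is at least $\nu(r) / (c(d) h(r)^2)$ almost everywhere in $B_r$. This is~\eqref{eq:pot:l}.
\end{proof}

\subsection{Probability of hitting a ball}

Both bounds follow from the strong Markov property at $T_r$. Note that $|X_{T_r}| \le r$ whenever $T_r < \infty$, by right-continuity of paths.

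\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:ret}]
If $T_r < \infty$, then $B(X_{T_r}, r/2) \subseteq B_{3 r / 2}$. Hence, for $|x| \ge 2 r$,
\begin{equation}\label{eq:markov}
 \pr^x(T_r < \infty) \, U(B_{r/2}) \le \ex^x \int_0^\infty \ind_{B_{3 r / 2}}(X_t) dt = U(B(-x, 3 r / 2)) \le c(d) r^d U(|x| / 4) ,
\end{equation}
because $|x| - 3 r / 2 \ge |x| / 4$. By~\eqref{eq:ball:l}, $U(B_{r/2}) \ge 1 / (c(d) h(r))$. It remains to apply~\eqref{eq:pot:u} to $U(|x| / 4)$, and to note that $K(|x| / 4) \le 16 K(|x|)$ and $h(|x| / 4) \ge h(|x|)$.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:ret}]
Let $d \ge 1$, $|x| \ge r$ and $s = 1 / (4 h(|x|))$. The process spends no time in $B_r$ before $T_r$, and $B_r \subseteq B(X_{T_r}, 2 r)$ if $T_r < \infty$. Hence,
\begin{equation*}
 U_s(B(-x, r)) = \ex^x \int_0^s \ind_{B_r}(X_t) dt \le \pr^x(T_r < \infty) \, U_s(B_{2 r}) .
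\end{equation*}
The set $B(-x, r) \cap B_{|x|}$ contains a ball of radius $r / 2$. Thus~\eqref{eq:ball:l}, with radius $|x|$, and~\eqref{eq:ball:u}, with radius $2 r$, give
\begin{equation*}
 U_s(B(-x, r)) \ge \frac{r^d \nu(x)}{c(d) h(|x|)^2} \, , \qquad U_s(B_{2 r}) \le c(d) \, \frac{\omega_d(h(r) / h(|x|))}{h(r)} \, .
\end{equation*}
Dividing these estimates proves the claim for $d \le 2$. For $d \ge 3$ it proves~\eqref{eq:ret:l}, since $\omega_d \le 3$.
\end{proof}

\section{Example}\label{sec:ex}

\begin{exmp}\label{ex:low}
Let $d \le 2$, $\sigma^2 = 1$ and $\nu(z) = |z|^{-d - 1/2}$. Then $X_t = W_t + S_t$, where $W_t$ is a Brownian motion and $S_t$ is an independent isotropic $1/2$-stable process. Since $\Psi(\xi) \ge |\xi|^{1/2} / c(d)$, the integral in~\eqref{eq:fourier} is at most $c(d) t^{-2 d}$. Therefore $U(B_1) < \infty$, so that $X_t$ is transient and $U(1/4) < \infty$.

Fix $|x| = 1$ and let $r \to 0^+$. Then $h(r)$ is comparable with $r^{-2}$, and the right-hand side of~\eqref{eq:ret:l} is comparable with $r^{d - 2}$.
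\begin{enumerate}[label=(\alph*)]
\item If $d = 1$, then this quantity tends to infinity, and so~\eqref{eq:ret:l} fails.
\item Let $d = 2$ and $r^2 \le t \le 1$. As $S_t$ has the law of $t^2 S_1$, we have $|S_t| \le \sqrt{t}$ with probability at least $1 / c(d)$. The density of $W_t$ is at least $1 / (c(d) t)$ on $B(0, 2 \sqrt{t})$. It follows that $P_t(B_r) \ge r^2 / (c(d) t)$, and hence $U(B_r) \ge r^2 \log(1 / r) / c(d)$. Inequality~\eqref{eq:markov} holds in every dimension, and it gives
\begin{equation*}
 \pr^x(T_r < \infty) \le \frac{c(d)}{\log(1 / r)} \, .
\end{equation*}
The right-hand side of~\eqref{eq:ret:l} stays bounded away from zero, so~\eqref{eq:ret:l} fails again.
\end{enumerate}
On the other hand, $\omega_d(h(r) / h(1))$ is comparable with $1 / r$ when $d = 1$, and with $\log(1 / r)$ when $d = 2$. The corrected lower bound of Theorem~\ref{thm:ret} is therefore of order $1$ and $1 / \log(1 / r)$, respectively, and in both cases it is sharp for this process.
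\end{exmp}

\end{document}
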